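\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pen}{pen}

\title{Optimal Classification Rates for Neural Networks Trained by Gradient Descent}
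\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neural networks are known to attain the minimax rates for classification with a smooth decision boundary, provided that a non-convex empirical risk is minimized globally. We prove these rates for randomly initialized networks of polynomial size whose weights are all trained by polynomially many gradient steps. For noiseless labels, a fully connected deep ReLU network with the logistic loss attains the minimax rate $n^{-\beta/(\beta+d-1)}$ for every smoothness $1<\beta<d/2$. No regularization, no knowledge of $\beta$ and no gap between the classes is needed, and no logarithmic factor appears. For infinitely smooth boundaries its error is of exact order $n^{-d/(3d-2)}$. This is a case of a learning curve for support vector machines that was predicted heuristically by Paccolat, Spigler and Wyart, and which we prove. Under a pointwise version of the Tsybakov noise condition, a tanh network with the hinge loss attains the Mammen--Tsybakov rate up to a logarithmic factor, for every smoothness and every noise exponent. The conditional class probability may be discontinuous everywhere.
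\end{abstract}

\noindent\emph{MSC2020 subject classifications:} 62C20, 62G05, 68T07.

\section{Introduction}

We observe i.i.d.\ pairs $(X_i,Y_i)_{i=1}^n$ from a distribution $\Q$ on $[0,1]^d\times\{-1,1\}$ and wish to estimate the Bayes rule
\[
G^*_\Q:=\{x\mid \eta(x)\ge 0\},\qquad \eta(x):=\E[Y\mid X=x],
\]
with a neural network. Smoothness is assumed for the boundary of $G^*_\Q$ and not for $\eta$. Suppose that the boundary has H\"older smoothness $\beta$ and that $|\eta|$ grows like the distance to the boundary to the power $\kappa-1$. The optimal rate for the excess misclassification error is then the rate of Mammen and Tsybakov \cite{MT,Tsy},
\begin{equation}\label{rate}
n^{-\frac{\kappa}{2\kappa-1+\rho}},\qquad \rho=\frac{d-1}{\beta}.
\end{equation}
We ask whether a network attains this rate when it is trained by gradient descent.

Meyer \cite{Meyer} obtained \eqref{rate}, up to a logarithmic factor, for the sparse ReLU network with the fewest training errors, improving on \cite{KOK}. Optimal rates under a localized noise condition are given in \cite{HLSC}, and noiseless labels are treated in \cite{PV,KP}. These estimators are global minimizers of a non-convex risk. As Meyer points out, they typically cannot be computed, and he leaves the minimization open. Results of this type therefore do not tell us how a trained network behaves.

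The rates known for trained networks rest on other assumptions. In \cite{HWWL,KKW,LLHL} the function $\eta$ is smooth, so that it can be estimated. In \cite{JT20} the classes are separated by a fixed margin. Neither assumption holds in our setting. The rates of \cite{SS} for support vector machines do not need a smooth $\eta$, but they do not improve with the smoothness of the boundary. For noiseless labels, a flat or spherical boundary and a kernel with a cusp of order $\xi$, Paccolat, Spigler and Wyart \cite{PSW} predicted that the error of the support vector machine is of order $n^{-(d-1+\xi)/(3d-3+\xi)}$. Their evidence is a scaling argument together with simulations. The prediction for wide ReLU networks is the case $\xi=1$ \cite{PPGTW}.

Our proofs build on several earlier ideas. In the noiseless case these are the span bound of Vapnik and Chapelle \cite{VC}, the two length scales in the heuristic of \cite{PSW}, the fact that gradient descent maximizes the margin \cite{Soudry,LL,JT21}, and the theory of the neural tangent kernel \cite{Arora,BB,CG}. In the noisy case we use a smoothed misclassification error, as in \cite{Hor}. For half-spaces under Massart noise, its stationary points were shown to be accurate in \cite{DKTZ}. Bounding the complexity of a wide network through its smoothness is an idea used, for example, in \cite{Kohler}.

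\subsection{Contribution}

We prove the following.
\begin{itemize}
\item Theorem \ref{thm:deep} shows that a deep ReLU network trained on noiseless labels with the logistic loss attains the minimax rate, simultaneously for all $1<\beta<d/2$. The new step is to show that the dual weights of the maximum margin classifier decay away from the boundary.
\item Proposition \ref{prop:svm} and Theorem \ref{thm:curve} prove the learning curve predicted in \cite{PSW,PPGTW}, with matching upper and lower bounds, for $d\ge3$ and general smooth boundaries. The predicted exponent turns out to be the exponent in \eqref{rate} for $\kappa=1$ and $\beta=(d-1+\xi)/2$.
\item Theorem \ref{thm:noise} shows that gradient descent attains \eqref{rate} up to a logarithmic factor for all $\kappa\ge1$ and $\beta>0$. For $\kappa\ge2$ it also avoids the curse of dimensionality for additive and interaction models. Corollary \ref{cor:closed} treats closed boundaries and chooses the tuning parameters from the data.
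\end{itemize}
To our knowledge, \eqref{rate} has not been obtained before for networks trained by gradient descent. Our classes of distributions are more regular than those of \cite{Meyer}, but they have the same minimax rates. Section \ref{sec:end} lists the differences.

\subsection{Outline}

Section \ref{sec:general} defines the classes of distributions and states two results that do not involve networks. Section \ref{sec:nets} applies them to trained networks. Lower bounds follow in Section \ref{sec:lower} and remarks in Section \ref{sec:end}. The proofs are in the appendices.

\subsection{Notation}

Let $\Omega:=[0,1]^d$ with $d\ge2$. We split $x\in\Omega$ as $x=(u,v)$ with $v\in[0,1]$, and likewise $X=(U,V)$. For a set $S$ of indices, $u_S$ is the corresponding subvector. The Euclidean norm is $\|\cdot\|$, the Lebesgue measure is $\vol$, and $\PP_n$ denotes the sample mean.

The H\"older norm $\|f\|_{\mathcal C^\beta}$ is the sum of the uniform norms of all derivatives of order at most $\lceil\beta\rceil-1$ and of the H\"older constants, with exponent $\beta-\lceil\beta\rceil+1$, of the highest ones. We write $H^s(D)$ for the $L^2$-Sobolev space on $D$ and $|\cdot|_{H^s(D)}$ for its seminorm of order $s$, which is the Slobodeckij seminorm if $s$ is not an integer.

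The positive constants $c,C$ may change from line to line. They may depend on the parameters of the class of distributions, on the kernel and on the depth of the network, but not on $n$ or the width. Throughout, $n$ is assumed to exceed such a constant. Expectations include the random initialization.

\section{General Convergence Results}\label{sec:general}

The two propositions of this section contain the statistical part of the argument. They are proved in Appendix \ref{app:general}.

\subsection{Classification Setup}

A set $G$ is identified with the classifier that predicts $1$ on $G$. We measure its quality by
\[
d_\eta(G,G^*_\Q):=\int_{G\Delta G^*_\Q}|\eta|\,\mathrm d\Q_X,\qquad d_\Delta(G,G^*_\Q):=\Q_X(G\Delta G^*_\Q).
\]
The first quantity is the excess misclassification error. Fix constants $B,M\ge2$.

\begin{definition}\label{def:Q0}
For $\beta>1$, let $\mathcal S_\beta$ be the set of functions $g:\R^d\to\R$ with
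\[
\|g\|_{\mathcal C^\beta}\le B\qquad\text{and}\qquad |g|+\|\nabla g\|\ge 1/B .
\]
The class $\fQ_0(\beta)$ consists of all $\Q$ such that $\Q_X$ has a density on $\Omega$ bounded by $M$ and $Y=\sign g(X)$ for some $g\in\mathcal S_\beta$.
\end{definition}

The boundary $\Gamma:=\{g=0\}$ is a hypersurface of smoothness $\beta$. Its position, orientation and number of components are unknown.

\begin{definition}\label{def:Q1}
Let $\kappa\ge1$. We say that $\Q$ has noise exponent $\kappa$ relative to a function $g$ if $\Q_X$ has a density on $\Omega$ with values in $[1/M,M]$ and
\begin{equation}\label{noise}
M^{-1}|g(x)|^{\kappa-1}\le\eta(x)\sign g(x)\le M|g(x)|^{\kappa-1}\qquad\text{whenever } g(x)\neq0 .
\end{equation}
\begin{enumerate}
\item For $\beta>0$ and $1\le k\le d-1$, the class $\fQ_1(\kappa,\beta,k)$ consists of all such $\Q$ with $g(u,v)=\gamma(u)-v$, where $1/B\le\gamma\le1-1/B$ and
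\[
\gamma(u)=\sum_{S\subseteq\{1,\dots,d-1\},\ |S|=k}\gamma_S(u_S),\qquad \gamma_S:\R^k\to\R,\quad\|\gamma_S\|_{\mathcal C^\beta}\le B .
\]
\item For $\beta>1$, the class $\fQ_2(\kappa,\beta)$ consists of all such $\Q$ with $g\in\mathcal S_\beta$ and $\Gamma\cap\Omega\subseteq[1/B,1-1/B]^d$.
\end{enumerate}
\end{definition}

In $\fQ_1$, the choice $k=d-1$ gives the usual boundary fragments and $k=1$ gives additive boundaries. We put $\rho:=k/\beta$, where $k:=d-1$ for $\fQ_0$ and $\fQ_2$, and we put $\kappa:=1$ for $\fQ_0$.

Two-sided conditions like \eqref{noise} are used in \cite{CN,HLSC}. They impose no continuity on $\eta$. The upper bound corresponds to the additional condition introduced in \cite{Meyer}. The lower bound implies the Tsybakov condition
\begin{equation}\label{tsy}
d_\eta(G,G^*_\Q)\ge c\,d_\Delta^\kappa(G,G^*_\Q).
\end{equation}
Indeed, $\Q_X(|g|\le\epsilon)\le C\epsilon$ in all three classes, see \eqref{geo}, and it suffices to choose $\epsilon$ with $C\epsilon=d_\Delta(G,G^*_\Q)/2$.

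\subsection{Maximum Margin Classifiers}

Let $0<\xi<2$. Let $\cH$ be a reproducing kernel Hilbert space on $\Omega$ with kernel $K$ such that
\begin{equation}\label{rkhs}
\cH=H^{(d+\xi)/2}(\Omega)\quad\text{with equivalent norms.}
\end{equation}
An example is $K(x,x')=\exp(-\|x-x'\|^\xi)$. The hard margin support vector machine is
\[
\hat f_n:=\operatorname{arg\,min}\big\{\|f\|_\cH\ \big|\ Y_if(X_i)\ge1\text{ for }i=1,\dots,n\big\}.
\]

\begin{prop}\label{prop:svm}
Let $d\ge3$, assume \eqref{rkhs} and set $\beta_0:=(d-1+\xi)/2$. Let $\beta>1$ with $\beta\ne\beta_0$ and $\beta^*:=\min\{\beta,\beta_0\}$. For every $\Q\in\fQ_0(\beta)$ and an independent pair $(X,Y)\sim\Q$,
\[
\E\|\hat f_n\|_\cH^2\le Cn^{\frac{2\beta_0}{\beta^*+d-1}}\qquad\text{and}\qquad
\PP\big(Y\hat f_n(X)\le\tfrac12\big)\le Cn^{-\frac{\beta^*}{\beta^*+d-1}} .
\]
\end{prop}

The classical margin bound $\E\|\hat f_n\|^2_\cH/n$ would only give the exponent $(\beta^*-\xi)/(\beta^*+d-1)$. For $\beta=\beta_0$ our proof gives both bounds with an additional factor $\log^2n$.

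\subsection{Stationary Points of a Smoothed Risk}

Now consider $\fQ_1(\kappa,\beta,k)$. We use a vertical scale $h$ and a horizontal scale $\ell$ with
\begin{equation}\label{scales}
h\in[h_n,2h_n],\qquad \ell\in\big[h_n^{1/\beta},2h_n^{1/\beta}\big],\qquad h_n:=\Big(\frac{\log^{5k+2}n}{n}\Big)^{\frac1{2\kappa-1+\rho}} .
\end{equation}
For $f:[0,1]^{d-1}\to\R$ let $G_f:=\{(u,v)\in\Omega\mid v\le f(u)\}$ and
\begin{equation}\label{risk}
\cR_n(f):=\frac1n\sum_{i=1}^n\Big(1-Y_i\tanh\frac{f(U_i)-V_i}{h}+\pen\big(f(U_i)\big)\Big),
\end{equation}
where $\pen(z):=\int_0^{\dist(z,[0,1])}\min\{1,r/h\}\,\mathrm dr$. This is the hinge risk of the output $\tanh((f(u)-v)/h)$, plus a term that acts only where the estimated boundary leaves $\Omega$. It is not convex in $f$. We write $\cR_n'(f)[\Delta]$ for its derivative at $f$ in the direction $\Delta$, and
\[
\cR_n^*:=\frac1n\sum_{i=1}^n\big(1-Y_i\sign(\gamma(U_i)-V_i)\big).
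\]
Let $\cF$ be the class of sums $\sum_{|S|=k}f_S(u_S)$ in which every $f_S:\R^k\to\R$ has a holomorphic extension, bounded by $n^7$, to the strip $\{z\in\mathbb C^k\mid \max_i|\operatorname{Im}z_i|<\ell/(2k)\}$.

\begin{prop}\label{prop:land}
Let $\Q\in\fQ_1(\kappa,\beta,k)$ and assume that $k=d-1$ or $\kappa\ge2$. Let $f^\circ\in\cF$ be non-random with $\|f^\circ-\gamma\|_\infty\le C_0h$ for a constant $C_0$. There are constants $c,C,C'$ such that, with probability at least $1-1/n$, all $f\in\cF$ satisfy
\[
c\,d_\eta(G_f,G^*_\Q)-Ch^\kappa\ \le\ \cR_n(f)-\cR_n^*\ \le\ C'\,\cR_n'(f)[f-f^\circ]+Ch^\kappa .
\]
\end{prop}

Hence every stationary point of $\cR_n$ on a convex subset of $\cF$ containing $f^\circ$ has excess error of order $h^\kappa$. It is not necessary to find a global minimum.

\section{Convergence Rates for Trained Neural Networks}\label{sec:nets}

We now describe the networks and their training, and state the main results. The proofs are in Appendix \ref{app:nets}.

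\subsection{Definitions regarding Networks and Training}

\begin{definition}\label{def:deep}
Let $L\ge2$, $\sigma(z):=\max\{z,0\}$ and $\pi(x):=(x,1)/\|(x,1)\|$. The fully connected ReLU network with $L$ hidden layers of width $m$ is
\[
N_\theta(x):=W_{L+1}\sqrt{\tfrac2m}\,\sigma\Big(W_L\cdots\sqrt{\tfrac2m}\,\sigma\big(W_1\pi(x)\big)\Big),\qquad\theta=(W_1,\dots,W_{L+1}).
\]
The entries of $\theta_0$ are independent and standard normal. All weights are trained on the logistic loss by normalized gradient descent,
\[
\theta_{t+1}:=\theta_t-\lambda_t\frac{\nabla\cL_n(\theta_t)}{\|\nabla\cL_n(\theta_t)\|},\qquad
\cL_n(\theta):=\sum_{i=1}^n\log\big(1+e^{-Y_iN_\theta(X_i)}\big),
\]
with $\sigma'(0):=0$ and $0/0:=0$. The step lengths may depend on the data and satisfy
\[
0<\lambda_t\le n^{-6},\qquad n^6\le\Lambda:=\sum_{t<T}\lambda_t\le m^{1/4}.
\]
The resulting classifier is $\hat G_n:=\{x\in\Omega\mid N_{\theta_T}(x)\ge0\}$.
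\end{definition}

The simplest choice is $\lambda_t=n^{-6}$ and $T=n^{12}$. Nothing in the definition depends on $\beta$. For noisy labels we use a second network.

\begin{definition}\label{def:tanh}
Given $k,h,\ell$ and $m$, let
\[
f_\theta(u):=\frac1{\sqrt m}\sum_{j=1}^ma_j\tanh\big(\langle w_j,u_{S_j}\rangle+b_j\big),\qquad\theta=(a_j,w_j,b_j)_{j=1}^m .
\]
Initially $a_j=0$. Independently, $S_j$ is a uniformly chosen subset of $\{1,\dots,d-1\}$ with $k$ elements, $w_j$ is uniform on $[-1/\ell,1/\ell]^k$, and $b_j$ is uniform on $[-(k+2)/\ell,(k+2)/\ell]$. All weights are trained by
\[
\theta_{t+1}:=\theta_t-n^{-3}\,\nabla_\theta\cR_n(f_{\theta_t})
\]
for $T:=n^8$ steps. The resulting classifier is $\tilde G_n:=G_{f_{\theta_T}}$.
\end{definition}

For $k=d-1$, every hidden neuron sees all coordinates of $u$. The coordinate $v$ enters the output neuron in \eqref{risk} through a skip connection.

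\subsection{Main Theorems}

Our first theorem concerns noiseless labels, where $d_\eta=d_\Delta$.

\begin{theo}\label{thm:deep}
Let $d\ge3$, $L\ge2$ and $m\ge n^{65}$. For every $\beta>1$ with $\beta\neq d/2$, the classifier of Definition \ref{def:deep} satisfies
\[
\sup_{\Q\in\fQ_0(\beta)}\E\big[d_\Delta(\hat G_n,G^*_\Q)\big]\le C
\begin{cases}
n^{-\frac{\beta}{\beta+d-1}},&\text{if }\beta<d/2,\\[2pt]
n^{-\frac{d}{3d-2}},&\text{if }\beta>d/2.
\end{cases}
\]
\end{theo}

The first rate is minimax optimal by Theorem \ref{thm:minimax}. The second is the true rate of this network by Theorem \ref{thm:curve}. Next we allow noise.

\begin{theo}\label{thm:noise}
Let $d\ge2$, $\kappa\ge1$ and $\beta>0$, and assume that $k=d-1$ or $\kappa\ge2$. Let $h,\ell$ satisfy \eqref{scales} and let $m\ge n^{16}$. The classifier of Definition \ref{def:tanh} satisfies
\[
\sup_{\Q\in\fQ_1(\kappa,\beta,k)}\E\big[d_\eta(\tilde G_n,G^*_\Q)\big]\le C\Big(\frac{\log^{5k+2}n}{n}\Big)^{\frac{\kappa}{2\kappa-1+\rho}},\qquad\rho=\frac k\beta .
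\]
\end{theo}

By \eqref{tsy}, also $\E[d_\Delta(\tilde G_n,G^*_\Q)]\le Ch_n$. The rate depends on the interaction order $k$ and not on $d$. In both theorems, the width and the number of steps are powers of $n$ whose exponents do not depend on $d$, $\beta$ or $\kappa$. We have not tried to make these exponents small.

\subsection{Results for Closed Boundaries}

Theorem \ref{thm:noise} uses a known direction in which the boundary is a graph, and scales that depend on $\beta$ and $\kappa$. Both can be chosen by validation.

Split the sample into two halves and divide $\Omega$ into cubes of side $r$, where $1/r\in\mathbb N$. For each cube $D$ and each $j\in\{1,\dots,d\}$, let $D_j$ be the box obtained by stretching $D$ about its centre by the factor $6d$ in direction $j$. For each sign $\iota$, map $D_j$ affinely onto $\Omega$ so that $\iota x_j$ becomes the last coordinate. On the observations of the first half that fall into $D_j$, train the network of Definition \ref{def:tanh} with $k=d-1$ and $m=n^{16}$. Do this for all powers of two $h,\ell\in[1/n,1]$. Among the resulting classifiers and the two constant ones, use on $D$ one that makes the fewest errors on the observations of the second half in $D$. Call the combined classifier $\bar G_n$.

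\begin{cor}\label{cor:closed}
Let $\kappa\ge1$ and $\beta>1$. There is $r_0=r_0(d,\beta,B)>0$ such that for every fixed $r\le r_0$,
\[
\sup_{\Q\in\fQ_2(\kappa,\beta)}\E\big[d_\eta(\bar G_n,G^*_\Q)\big]\le C_r\Big(\frac{\log^{5d-3}n}{n}\Big)^{\frac{\kappa}{2\kappa-1+\rho}},\qquad\rho=\frac{d-1}\beta .
\]
\end{cor}

\section{Lower Bounds}\label{sec:lower}

The proofs for this section are in Appendix \ref{app:lower}. We first confirm that our regularity conditions do not change the minimax rate. The argument is the classical one of \cite{MT}.

\begin{theo}\label{thm:minimax}
Let $\fQ$ be one of the classes $\fQ_0(\beta)$, $\fQ_1(\kappa,\beta,k)$ and $\fQ_2(\kappa,\beta)$, with $M\ge2^\kappa$ and $B$ large enough in terms of $d$ and $\beta$. Every estimator $G_n$ satisfies
\[
\sup_{\Q\in\fQ}\E\big[d_\eta(G_n,G^*_\Q)\big]\ge c\,n^{-\frac{\kappa}{2\kappa-1+\rho}} .
\]
\end{theo}

The second lower bound holds for each single distribution. It shows that the saturation in Proposition \ref{prop:svm} and Theorem \ref{thm:deep} is a property of the classifiers.

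\begin{theo}\label{thm:curve}
Let $d\ge3$, assume \eqref{rkhs} and let $\Q\in\fQ_0(\beta)$ with $\beta>(d-1+\xi)/2$. Suppose that $\Gamma$ contains an interior point of $\Omega$ near which $g$ is infinitely differentiable and the density of $\Q_X$ is bounded away from zero. Then, with $c$ depending on $\Q$,
\[
c\,n^{-\frac{d-1+\xi}{3d-3+\xi}}\le\PP\big(Y\hat f_n(X)\le-\tfrac14\big)\le\PP\big(Y\hat f_n(X)\le0\big)\le C\,n^{-\frac{d-1+\xi}{3d-3+\xi}} .
\]
If $\Q$ satisfies these conditions with $\xi=1$, then the network of Theorem \ref{thm:deep} satisfies
\[
c\,n^{-\frac d{3d-2}}\le\E\big[d_\Delta(\hat G_n,G^*_\Q)\big]\le C\,n^{-\frac d{3d-2}} .
\]
\end{theo}

In particular, this network learns even a half-space only at the rate $n^{-d/(3d-2)}$, whatever its fixed depth.

\section{Concluding Remarks}\label{sec:end}

The optimal rates for smooth decision boundaries can be reached by gradient descent. Without noise, this is because margin maximization spends its capacity near the boundary. With noise, it is because the smoothed misclassification error has no poor stationary points.

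We do not cover the whole setting of \cite{Meyer}. Our boundaries have no corners. In the noisy case we assume a density bounded from below and the pointwise lower bound in \eqref{noise}, instead of \eqref{tsy} alone. These assumptions guarantee that the data push a misplaced boundary in the right direction wherever it lies. Among compositional boundaries we treat only interaction models, and only for $\kappa\ge2$.

Both networks are very wide, and each hidden weight moves little during training. The results therefore say nothing about feature learning. It is open whether a standard network that learns its features can attain \eqref{rate} with the logistic loss when $\beta>d/2$, or when the labels are noisy.

\appendix

\section{General Convergence Results}\label{app:general}

\subsection{Proof of Proposition \ref{prop:svm}}

Put $s:=(d+\xi)/2=\beta_0+\frac12$ and $K_x:=K(x,\cdot)$. Since $d\ge3$, we have $\beta_0>1$, $\xi<d-1$ and $\xi<\beta_0$. We start with three facts.

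Let $g\in\mathcal S_\beta$ and $\delta(x):=\min\{1,\dist(x,\Gamma)\}$. The gradient of $g$ is uniformly continuous. Thus, on every cube of a small fixed side length, either $|g|\ge c$ or one partial derivative has absolute value at least $c$. Moving along this coordinate and using Fubini's theorem, we get for all $\epsilon>0$ and all cubes $D$ of side $r$
\begin{equation}\label{geo}
c\,\delta\le|g|\le C\delta,\qquad\vol\big(D\cap\{\delta\le\epsilon\}\big)\le C\epsilon\,r^{d-1}(1+r).
\end{equation}
Second, the Sobolev embedding of $H^s$ into $\mathcal C^{\xi/2}$ gives
\begin{equation}\label{holder}
\|K_x-K_{x'}\|_\cH^2\le C\|x-x'\|^\xi .
\end{equation}
Third, let $r\le2$ and let $\chi$ be a smooth function that vanishes outside $\{\delta\le3r\}$ and satisfies $|\partial^a\chi|\le C_ar^{-|a|}$ for all $a$. By \eqref{geo}, $\|\chi\|_{H^q(\Omega)}\le C_qr^{1/2-q}$ for integers $q\ge0$. Interpolation yields
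\begin{equation}\label{layer}
\|\chi\|_\cH\le Cr^{-\beta_0}.
\end{equation}

Almost surely the $X_i$ are distinct and do not lie on $\Gamma$. Then $\hat f=\hat f_n$ exists, and the Kuhn--Tucker conditions give
\begin{equation}\label{kkt}
\hat f=\sum_i\alpha_iY_iK_{X_i},\qquad\alpha_i\ge0,\qquad\alpha_i\big(Y_i\hat f(X_i)-1\big)=0,\qquad\sum_i\alpha_i=\|\hat f\|_\cH^2 .
\end{equation}
We call $X_i$ a support point if $\alpha_i>0$. Let $\hat f^{(i)}$ be the solution computed without the $i$-th observation.

\begin{lemma}\label{lem:loo}
Almost surely, for every $\ell\in(0,1]$,
\[
\#\big\{i\ \big|\ Y_i\hat f^{(i)}(X_i)\le\tfrac12\big\}\le C\big(\ell^{1-d}+\ell^\xi\|\hat f\|_\cH^2\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a span bound.} Let $i$ be one of the counted indices and $\Delta:=\hat f-\hat f^{(i)}$. The function $\hat f$ satisfies the constraints that define $\hat f^{(i)}$, so $\langle\hat f^{(i)},\Delta\rangle_\cH\ge0$. For each support point $X_j$ with $j\ne i$ we have $Y_j\Delta(X_j)\le0$. Therefore
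\[
\|\Delta\|_\cH^2\le\langle\hat f,\Delta\rangle_\cH=\sum_j\alpha_jY_j\Delta(X_j)\le\alpha_i\,a,\qquad a:=Y_i\Delta(X_i)\ge\tfrac12 .
\]
In particular $X_i$ is a support point. If $X_j$ is another support point with the same label, then
\[
a^2\le|\Delta(X_i)-\Delta(X_j)|^2\le\|K_{X_i}-K_{X_j}\|_\cH^2\,\alpha_i\,a .
\]
By \eqref{holder} this implies
\begin{equation}\label{span}
\alpha_i\|X_i-X_j\|^\xi\ge c .
\end{equation}

\emph{Step 2: layers.} Let $r_j:=2^j\ell$. Divide $\Omega$ into the layers $A_0:=\{\delta\le\ell\}$ and $A_j:=\{r_j/2<\delta\le r_j\}$ for $j\ge1$ with $r_j<2$. Cut $A_j$ into cells with a grid of mesh $r_j$. A grid cube that meets $A_j$ lies in $\{\delta\le Cr_j\}$, so by \eqref{geo} there are at most $Cr_j^{1-d}$ cells. A counted point in $A_j$ is either the only support point with its label in its cell, or it satisfies $\alpha_ir_j^\xi\ge c$ by \eqref{span}. The number of counted indices is thus at most
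\begin{equation}\label{count}
C\sum_{j\ge0}\big(r_j^{1-d}+r_j^\xi\mu_j\big),\qquad\mu_j:=\sum_{i:\,X_i\in A_j}\alpha_i .
\end{equation}

\emph{Step 3: decay of the dual weights.} By \eqref{kkt}, $\mu_0\le\|\hat f\|_\cH^2$. For $j\ge1$, let $\chi_j$ be the convolution of $\sign(g)\one\{r_j/4<\delta\le2r_j\}$ with a standard non-negative mollifier of radius $r_j/8$. Then $\chi_j\sign g\ge0$ everywhere and $\chi_j\sign g=1$ on $A_j$. By \eqref{kkt} and \eqref{layer},
\[
\mu_j\le\sum_i\alpha_iY_i\chi_j(X_i)=\langle\hat f,\chi_j\rangle_\cH\le C\|\hat f\|_\cH\,r_j^{-\beta_0}.
\]
Since $\xi<\beta_0$, the sum \eqref{count} is at most $C(\ell^{1-d}+\ell^\xi\|\hat f\|^2_\cH+\ell^{\xi-\beta_0}\|\hat f\|_\cH)$. The third term is the geometric mean of the first two.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $\ell:=n^{-1/(\beta^*+d-1)}$. Then $\E\|\hat f_n\|_\cH^2\le C\ell^{-2\beta_0}$.
\end{lemma}

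\begin{proof}
Put $h:=\ell^{\beta^*}$, so that $nh=\ell^{1-d}$. We construct a function that satisfies all constraints. A smoothed version of $g/h$ handles the points farther than $Ch$ from $\Gamma$, and small bumps handle the others.

Let $\phi$ be smooth and compactly supported, with integral one and vanishing moments of orders $1,\dots,\lceil\beta\rceil$. Let $g_j$ be the convolution of $g$ with $2^{jd}\phi(2^j\cdot)$. Taylor's formula gives
\[
\|g_j-g\|_\infty\le C2^{-j\beta},\qquad\|\partial^a(g_j-g_{j-1})\|_\infty\le C_a2^{j(|a|-\beta)} .
\]
Let $\zeta_j$ be the convolution of $\one\{\delta\le2^{1-j}\}$ with a standard non-negative mollifier of radius $2^{-j}$. It equals one on $\{\delta\le2^{-j}\}$. With $J:=\lceil\log_2(1/\ell)\rceil$ and a constant $j_0$, define
\[
\tilde g:=g_{j_0}+\sum_{j_0<j\le J}\zeta_j\,(g_j-g_{j-1}).
\]
By \eqref{layer} and $\beta\neq\beta_0$,
\[
\|\tilde g\|_\cH\le C+C\sum_{j_0<j\le J}2^{j(\beta_0-\beta)}\le Ch\,\ell^{-\beta_0}.
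\]
The difference $\tilde g(x)-g_J(x)$ involves only indices $j>j_0$ with $2^{-j}<\delta(x)$. Hence
\[
|\tilde g-g|\le C\ell^\beta+C\min\{\delta,2^{-j_0}\}^\beta\le C_1h+|g|/2,
\]
where we used $\beta>1$ and \eqref{geo} and chose $j_0$ large. It follows that
\[
Y_i\tilde g(X_i)/h\ge|g(X_i)|/(2h)-C_1 .
\]

Let $I:=\{i\mid|g(X_i)|\le4(C_1+1)h\}$ and
\[
\varrho_i:=\min\Big\{\ell,\ \tfrac12\min_{j\in I\setminus\{i\}}\|X_i-X_j\|\Big\}.
\]
Let $\phi_0$ be smooth, supported in the open unit ball, with $0\le\phi_0\le1=\phi_0(0)$. Set
\[
f(x):=\frac{\tilde g(x)}h+(C_1+1)\sum_{i\in I}Y_i\,\phi_0\Big(\frac{x-X_i}{\varrho_i}\Big).
\]
The bumps have disjoint supports. For $i\in I$ we get $Y_if(X_i)\ge-C_1+(C_1+1)=1$. For $i\notin I$ we get $Y_if(X_i)\ge(C_1+2)-(C_1+1)=1$. Thus $\|\hat f_n\|_\cH\le\|f\|_\cH$.

A bump of radius $\varrho\le1$ has squared $H^s$-norm at most $C\varrho^{-\xi}$. For disjoint supports, the squared norm of a sum is at most twice the sum of the squared norms, because at most two summands contribute to any difference quotient. So
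\[
\|f\|_\cH^2\le C\ell^{-2\beta_0}+C\sum_{i\in I}\varrho_i^{-\xi}.
\]
By \eqref{geo}, $\PP(i\in I)\le Ch$, and for $r<\ell$
\[
\PP(\varrho_i\le r\mid X_i)\le Cnh\,r^{d-1}=C(r/\ell)^{d-1}.
\]
As $\xi<d-1$, this gives $\E[\varrho_i^{-\xi}\mid X_i]\le C\ell^{-\xi}$. The sum over $I$ therefore has expectation at most $Cnh\ell^{-\xi}=C\ell^{-2\beta_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:svm}]
The first bound is Lemma \ref{lem:norm}. For the second, apply both lemmas to a sample of size $n+1$, with $\ell=(n+1)^{-1/(\beta^*+d-1)}$. By exchangeability,
\[
\PP\big(Y\hat f_n(X)\le\tfrac12\big)\le\frac{C(\ell^{1-d}+\ell^{\xi-2\beta_0})}{n+1}=2C\ell^{\beta^*}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:land}}

\begin{proof}
By \eqref{scales},
\begin{equation}\label{sc2}
nh^{2\kappa-1}\ell^k\ge\log^{5k+2}n,\qquad h\ge h^\kappa\ge1/n,\qquad\ell\ge\ell^k\ge1/n .
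\end{equation}
Since $n$ is large, $f^\circ$ takes values in $[0,1]$.

\emph{Step 1: reduction to two sample means.} For a function $\Delta$ on $[0,1]^{d-1}$ put
\[
f:=f^\circ+\Delta,\qquad\bar\Delta:=\min\{|\Delta|,1\},\qquad\mathcal E:=\int\bar\Delta^\kappa\,\mathrm du .
\]
With $\nu_h(r):=h^{-1}\cosh^{-2}(r/h)\le4h^{-1}e^{-2|r|/h}$, define
\begin{align*}
Z&:=-Y\,\nu_h(f(U)-V)\,\Delta(U)+\tfrac12|\pen'(f(U))|\,\bar\Delta(U),\\
\tilde Z&:=Y\Big(\sign(\gamma(U)-V)-\tanh\frac{f(U)-V}{h}\Big).
\end{align*}
The penalty is convex and vanishes at $f^\circ(u)$, so $\pen'(f)\Delta=|\pen'(f)||\Delta|\ge\pen(f)$. Hence
\[
\cR_n'(f)[\Delta]\ge\PP_nZ+\tfrac12\PP_n\pen(f),\qquad\cR_n(f)-\cR_n^*=\PP_n\tilde Z+\PP_n\pen(f).
\]
Moreover, \eqref{noise} gives $d_\eta(G_f,G^*_\Q)\le C(\mathcal E+h^\kappa)$. It therefore suffices to prove, for all $\Delta\in\cF-f^\circ$,
\begin{equation}\label{goal}
\PP_nZ\ge c\,\mathcal E-Ch^\kappa,\qquad c\,\mathcal E-Ch^\kappa\le\PP_n\tilde Z\le C\mathcal E+Ch^\kappa .
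\end{equation}

\emph{Step 2: discretization.} Partition $[0,1]^k$ into congruent cubes whose side lies between $\ell/(4k)$ and $\ell/(2k)$. By Cauchy's estimates, on each cube every component of $\Delta\in\cF-f^\circ$ is within $Cn^72^{-q}$ of a polynomial of degree at most $q$ in each variable. Choose $q=\lceil C\log n\rceil$ so that this error is at most $n^{-4}$. The polynomials of this degree that are bounded by $n^8$ on the cube have an $n^{-4}$-net, in the uniform norm, of log-cardinality at most $C\log^{k+1}n$.

Thus every $\Delta\in\cF-f^\circ$ is uniformly within $n^{-3}$ of an element of a fixed set $\mathcal D$ of sums of piecewise polynomials, with
\[
\log|\mathcal D|\le C\ell^{-k}\log^{k+1}n\le nh^{2\kappa-1}.
\]
We have $|\Delta(U)|\le1+|f(U)-V|$, and $\nu_h$ and its derivative decay exponentially. So $Z$ and $\tilde Z$ are Lipschitz functions of the number $\Delta(U)$, with constant $Ch^{-2}$. Passing to the net changes all terms in \eqref{goal} by at most $C/n\le Ch^\kappa$. We may thus assume $\Delta\in\mathcal D$.

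\emph{Step 3: moments.} The conditional density $p(v)$ of $V$ given $U=u$ lies in $[M^{-2},M^2]$. We claim that
\begin{gather}
\E[Z\mid U]\ge c\bar\Delta^\kappa-Ch^\kappa,\qquad\E[Z^2\mid U]\le C\bar\Delta^2/h,\qquad|Z|\le C\bar\Delta/h,\label{mom1}\\
c\bar\Delta^\kappa-Ch^\kappa\le\E[\tilde Z\mid U]\le C\bar\Delta^\kappa+Ch^\kappa,\qquad\E[\tilde Z^2\mid U]\le C(\bar\Delta+h).\label{mom2}
\end{gather}
Fix $u$, write $z:=f(u)$ and omit the argument $u$. The last two bounds in \eqref{mom1} follow from $\nu_h(z-v)|\Delta|\le Ch^{-1}e^{-|z-v|/h}\bar\Delta$. For the first, note that
\[
\E[Z\mid U=u]=-\Delta\int_0^1\eta(u,v)\,\nu_h(z-v)\,p(v)\,\mathrm dv+\tfrac12|\pen'(z)|\,\bar\Delta .
\]
If $|\Delta|\le(2C_0+8)h$, then $|\eta|\le C(h+|z-v|)^{\kappa-1}$. The integral is then at most $Ch^{\kappa-1}$ in absolute value, which proves the bound. Otherwise we may assume by symmetry that $\Delta>(2C_0+8)h$, so that $z-\gamma\ge\Delta/2\ge4h$. The range $v<\gamma$ contributes at least $-C\Delta e^{-\Delta/h}h^{\kappa-1}\ge-Ch^\kappa$. On the range $v>\gamma$ we have $\eta\le0$, so its contribution is non-negative. There are two cases.
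\begin{itemize}
\item If $z\le1+h$, then $[z-2h,z-h]\subseteq[\gamma+\Delta/4,1]$. By \eqref{noise}, this interval contributes at least $c\Delta^\kappa$.
\item If $z>1+h$, the penalty term equals $\bar\Delta/2\ge\bar\Delta^\kappa/2$.
\end{itemize}
This proves \eqref{mom1}.

For \eqref{mom2}, observe that $|\tilde Z|$ depends only on $X$ and that $\E[\tilde Z\mid X]=|\eta||\tilde Z|$. We have $1\le|\tilde Z|\le2$ if $v$ lies between $z$ and $\gamma$, and $|\tilde Z|\le2e^{-2|z-v|/h}$ otherwise. Let $r:=\min\{|z-\gamma|,1\}$. By \eqref{noise} and $1/B\le\gamma\le1-1/B$, the first range contributes between $cr^\kappa$ and $Cr^\kappa$ to the conditional mean. The second contributes between $0$ and $Ch(r+h)^{\kappa-1}$. The conditional second moment is at most $C(r+h)$. Now \eqref{mom2} follows from $|r-\bar\Delta|\le C_0h$.

\emph{Step 4: concentration.} Each of the following bounds holds simultaneously for all $\Delta\in\mathcal D$ with probability at least $1-n^{-2}$, by Bernstein's inequality and a union bound. First, since $\int\bar\Delta\le\mathcal E^{1/\kappa}$,
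\[
|\PP_n\tilde Z-\E\tilde Z|\le C\sqrt{(\mathcal E^{1/\kappa}+h)h^{2\kappa-1}}+Ch^{2\kappa-1}.
\]
If $\kappa\ge2$, then $\int\bar\Delta^2\le\mathcal E^{2/\kappa}$ and
\[
|\PP_nZ-\E Z|\le C\mathcal E^{1/\kappa}h^{\kappa-1}+Ch^{2\kappa-2}.
\]
By Young's inequality, both right-hand sides are at most $\epsilon\mathcal E+C_\epsilon h^\kappa$ for any $\epsilon>0$. This proves \eqref{goal} for $\kappa\ge2$, and its second part for all $\kappa$.

It remains to bound $\PP_nZ$ for $k=d-1$. Here we treat each cube $D$ of the partition separately. On $D$, the function $\Delta$ is one of at most $\exp(C\log^{k+1}n)$ polynomials, and there are at most $Cn$ cubes. Let $a:=\sup_D\bar\Delta$. The variable $Z\one\{U\in D\}$ is bounded by $Ca/h$ and has second moment at most $Ca^2\ell^k/h$. So, for all cubes simultaneously, its sample mean differs from its expectation by at most
\[
Ca\ell^k(\tau+\tau^2),\qquad\tau^2:=\frac{\log^{k+1}n}{nh\ell^k}\le\frac{h^{2\kappa-2}}{\log^{4k+1}n}.
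\]
Markov's inequality for polynomials gives $\|\nabla\Delta\|\le Cq^2\ell^{-1}\sup_D|\Delta|$ on $D$. Hence $\bar\Delta\ge a/2$ on a subcube of side $c\ell/q^2$, and $a\ell^k\le Cq^{2k}\int_D\bar\Delta$. Summing over the cubes,
\[
|\PP_nZ-\E Z|\le\frac{C}{\sqrt{\log n}}\,h^{\kappa-1}\int\bar\Delta\,\mathrm du\le\frac C{\sqrt{\log n}}(\mathcal E+h^\kappa).
\]
Together with \eqref{mom1}, this completes the proof of \eqref{goal}.
\end{proof}

\section{Convergence Rates for Trained Neural Networks}\label{app:nets}

\subsection{Proof of Theorem \ref{thm:deep}}

Let $\Theta$ be the neural tangent kernel on the unit sphere $\mathbb S^d\subset\R^{d+1}$ of the ReLU network with $L$ hidden layers, and let $K(x,x'):=\Theta(\pi(x),\pi(x'))$. Gradients of $N_\theta$ are taken with respect to $\theta$. We use three published results.

\begin{theo}\label{thm:known}
Let $L\ge2$ be fixed and $m$ be large.
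\begin{enumerate}
\item[(a)] \emph{(\cite{CG}, Lemma 4.1)} Fix $x_1,\dots,x_n\in\Omega$. With probability at least $1-Cn\exp(-cm^{5/6})$, for all $i$ and all $\theta,\theta'$ within distance $2m^{1/4}$ of $\theta_0$,
\[
\big|N_{\theta'}(x_i)-N_\theta(x_i)-\langle\nabla N_\theta(x_i),\theta'-\theta\rangle\big|\le Cm^{-1/12}\sqrt{\log m}\,\|\theta'-\theta\| .
\]
\item[(b)] \emph{(\cite{Arora}, Theorem 3.1)} Fix $x,x'\in\Omega$. If $m\ge C\epsilon^{-4}\log(L/p)$, then with probability at least $1-p$,
\[
\big|\langle\nabla N_{\theta_0}(x),\nabla N_{\theta_0}(x')\rangle-K(x,x')\big|\le(L+1)\epsilon .
\]
\item[(c)] \emph{(\cite{BB}, Corollary 3; see also \cite{CX})} The eigenvalue of $\Theta$ on the spherical harmonics of degree $j$ is of exact order $j^{-(d+1)}$ as $j\to\infty$.
\end{enumerate}
\end{theo}

The weights in \cite{CG} are $\sqrt{2/m}\,W_1,\dots,\sqrt{2/m}\,W_L$ and $W_{L+1}/\sqrt m$, and part (a) is their lemma with radius $\omega=3m^{-1/4}$. In (c), the kernel is a power series in the inner product with non-negative coefficients. So positivity of the eigenvalue of degree $j+2$ implies positivity of that of degree $j$, and all eigenvalues are positive. The Hilbert space of $\Theta$ is thus $H^{(d+1)/2}(\mathbb S^d)$. Since $\pi$ is a smooth diffeomorphism from $\R^d$ onto an open hemisphere, $K$ satisfies \eqref{rkhs} with $\xi=1$.

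Let $\hat f_n$ be the support vector machine for this kernel and $R:=\|\hat f_n\|_\cH$.

\begin{lemma}\label{lem:couple}
Under the assumptions of Theorem \ref{thm:deep}, let $X\sim\Q_X$ be independent of the sample and of $\theta_0$. With probability at least $1-C/n$,
\[
\Big|\frac R\Lambda N_{\theta_T}(X)-\hat f_n(X)\Big|\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a good event.} Write $X_{n+1}:=X$. Proposition \ref{prop:svm} gives $\E R^2\le Cn$. Also $\E N_{\theta_0}(x)^2=1$ for every $x$. Recall that $m^{-1/13}\le n^{-5}$. By Markov's inequality and Theorem \ref{thm:known}, the following hold with probability at least $1-C/n$ for all $i,j\le n+1$: we have $R\le n$ and $|N_{\theta_0}(X_i)|\le n$, the error in (a) is at most $n^{-5}\|\theta'-\theta\|$, and the error in (b) at $(X_i,X_j)$ is at most $Cn^{-5}$. We work on this event.

Let $\|\theta-\theta_0\|\le m^{1/4}=\|w\|$. Applying (a) to the pairs $(\theta_0,\theta)$, $(\theta_0,\theta+w)$ and $(\theta,\theta+w)$ shows that $|\langle\nabla N_\theta(X_i)-\nabla N_{\theta_0}(X_i),w\rangle|\le4n^{-5}\|w\|$. All iterates lie within $\Lambda\le m^{1/4}$ of $\theta_0$, and $K$ is bounded. Hence
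\begin{equation}\label{gram}
\langle\nabla N_{\theta_t}(X_i),\nabla N_{\theta_t}(X_j)\rangle=K(X_i,X_j)+O(n^{-5})\qquad\text{for } t\le T .
\end{equation}

\emph{Step 2: the smoothed margin.} Let $\varphi(z):=\log(1+e^{-z})$ and, as in \cite{LL,JT21},
\[
\Phi(z):=\varphi^{-1}\Big(\sum_{i=1}^n\varphi(z_i)\Big),\qquad z\in\R^n .
\]
Then $-\sum_i\varphi(z_i)\le\Phi(z)\le\min_iz_i$ and $\partial_i\Phi=\varphi'(z_i)/\varphi'(\Phi)\in(0,1]$. Since $|\varphi'|=1-e^{-\varphi}$ is a subadditive function of $\varphi$, we have $\sum_i\partial_i\Phi\ge1$. Since $0\le\varphi''\le|\varphi'|$, all second derivatives of $\Phi$ are bounded by $2$.

Let $z_t:=(Y_iN_{\theta_t}(X_i))_{i\le n}$ and let $q_t$ be the probability vector proportional to $\nabla\Phi(z_t)$. Define
\[
p_t:=\sum_{i=1}^nq_{t,i}Y_i\nabla N_{\theta_t}(X_i),\qquad\psi_t:=\sum_{i=1}^nq_{t,i}Y_iK_{X_i}\in\cH .
\]
The vector $-\nabla\cL_n(\theta_t)$ is a positive multiple of $p_t$. From $\langle\psi_t,\hat f_n\rangle_\cH\ge1$ we get $\|\psi_t\|_\cH\ge1/R\ge1/n$. So \eqref{gram} gives $\|p_t\|=\|\psi_t\|_\cH(1+O(n^{-3}))$. By (a) and \eqref{gram}, for $i\le n+1$,
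\begin{equation}\label{step}
N_{\theta_{t+1}}(X_i)-N_{\theta_t}(X_i)=\lambda_t\Big(\frac{\psi_t(X_i)}{\|p_t\|}+O(n^{-4})\Big)=O(\lambda_t).
\end{equation}
We have $\sum_iq_{t,i}Y_i\psi_t(X_i)=\|\psi_t\|_\cH^2$. Taylor's formula now yields
\[
\Phi(z_{t+1})-\Phi(z_t)\ge\lambda_t\Big(\frac{\|\psi_t\|_\cH^2}{\|p_t\|}-Cn^{-4}\Big)-Cn^2\lambda_t^2\ge\frac{\lambda_t}R(1-Cn^{-3}).
\]
In the first inequality we used $\sum_i\partial_i\Phi\ge1$ and the positivity of the bracket. As $\Phi(z_0)\ge-2n^2$ and $\Lambda\ge n^6$, summation gives
\begin{equation}\label{margin}
\min_{i\le n}\frac R\Lambda Y_iN_{\theta_T}(X_i)\ge1-Cn^{-3}.
\end{equation}

\emph{Step 3: comparison with $\hat f_n$.} Let $\bar f:=\frac R\Lambda\sum_{t<T}\lambda_t\psi_t/\|p_t\|$. Then $\|\bar f\|_\cH\le R(1+Cn^{-3})$. By \eqref{step},
\[
\Big|\frac R\Lambda N_{\theta_T}(X_i)-\bar f(X_i)\Big|\le Cn^{-3}\qquad\text{for } i\le n+1 .
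\]
With \eqref{margin} and \eqref{kkt} we obtain $\langle\bar f,\hat f_n\rangle_\cH=\sum_i\alpha_iY_i\bar f(X_i)\ge R^2(1-Cn^{-3})$. Thus $\|\bar f-\hat f_n\|_\cH^2\le CR^2n^{-3}\le C/n$. Evaluating at $X_{n+1}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deep}]
By Lemma \ref{lem:couple}, the expected error of $\hat G_n$ is at most $\PP(Y\hat f_n(X)\le\frac12)+C/n$. Apply Proposition \ref{prop:svm} with $\xi=1$, so that $\beta_0=d/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noise}}

\begin{proof}
We construct a comparison function $f^\circ$, show that the hidden neurons can represent it throughout training, and apply Proposition \ref{prop:land}. We use \eqref{sc2} freely.

\emph{Step 1: the comparison function.} After multiplication by a smooth cutoff, we may assume that each $\gamma_S$ is supported in $[-1,2]^k$ and has H\"older norm at most $C$. Let $\phi$ be a real Schwartz function whose Fourier transform is supported in $[-1,1]^k$ and equals one near the origin. Let $f^\circ_S$ be the convolution of $\gamma_S$ with $\ell^{-k}\phi(\cdot/\ell)$, and $f^\circ(u):=\sum_Sf^\circ_S(u_S)$. Then $\|f^\circ-\gamma\|_\infty\le C\ell^\beta\le C_0h$ and
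\[
f_S^\circ(y)=\int_{[-1/\ell,1/\ell]^k}c_S(w)\,e^{\mathrm i\langle w,y\rangle}\,\mathrm dw,\qquad|c_S|\le C .
\]
This formula shows that $f^\circ\in\cF$.

We turn it into a superposition of neurons, in the manner of \cite{IM}. The function $\chi(z):=\tanh(z+1)-\tanh(z-1)$ satisfies $|\chi(z)|\le Ce^{-2|z|}$ and
\[
\int_\R\chi(z+b)\,e^{-\mathrm ib}\,\mathrm db=\frac{2\pi\sin1}{\sinh(\pi/2)}\,e^{\mathrm iz}.
\]
For $|z|\le k/\ell$, restricting the integral to $|b|\le(k+1)/\ell$ changes it by at most $Ce^{-2/\ell}$. This is smaller than any power of $1/n$. Insert the restricted integral into the formula for $f_S^\circ$, shift $b$ by $\pm1$ and take real parts. The initial distribution of $(S_j,w_j,b_j)$ has a constant density of order $\ell^{k+1}$. We thus obtain a function $A$ with $|A|\le C\ell^{-k-1}\le Cn^2$ such that, at initialization,
\[
\sup_u\big|\E\big[A(S_j,w_j,b_j)\tanh(\langle w_j,u_{S_j}\rangle+b_j)\big]-f^\circ(u)\big|\le n^{-2}.
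\]
Put $a_j^\circ:=A(S_j,w_j,b_j)/\sqrt m$, evaluated at the initial weights. Then $\|a^\circ\|^2\le Cn^4$. Let $f^\circ_t$ be the network with outer weights $a^\circ$ and the inner weights of $\theta_t$. By Chebyshev's inequality, with probability at least $1-Cn^9/m$,
\begin{equation}\label{init}
\max_{i\le n}|f_0^\circ(U_i)-f^\circ(U_i)|\le2n^{-2}.
\end{equation}

\emph{Step 2: the trajectory.} Each summand in \eqref{risk}, as a function of $f(U_i)$, has a derivative that is bounded by $2n$ and is $Cn^2$-Lipschitz. The step sizes add up to $n^5$. Hence $|a_j|\le2n^6/\sqrt m\le1$ up to time $T$. Consequently, each coordinate of $w_j$ and each $b_j$ moves by at most $4n^{12}/m\le4n^{-4}$.

This has two consequences. First, $\|f_t^\circ-f_0^\circ\|_\infty\le Cn^{-2}$. Second, $f_{\theta_t}\in\cF$. Indeed, the coordinates of $w_j$ stay below $2/\ell$ in absolute value, so on the strip the argument of each neuron has imaginary part in $[-1,1]$. There $\tanh$ is holomorphic and bounded by $2$, and $m^{-1/2}\sum_j|a_j|\le2n^6$.

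On the convex set $\{\max_j|a_j|\le1\}$, the gradient and the Hessian of $\theta\mapsto f_\theta(u)$ have norm at most $C$. So $J(\theta):=\cR_n(f_\theta)$ has a $Cn^2$-Lipschitz gradient there, and
\[
J(\theta_{t+1})\le J(\theta_t)-\tfrac12n^{-3}\|\nabla J(\theta_t)\|^2 .
\]
Since $J\ge0$ and $J(\theta_0)\le2$, we get $\sum_{t<T}\|\nabla J(\theta_t)\|^2\le4n^3$.

\emph{Step 3: conclusion.} Let $a^{(t)}$ be the vector of outer weights at time $t$. Expanding $\|a^{(t+1)}-a^\circ\|^2$ and summing over $t$ gives
\[
\frac1T\sum_{t<T}\big\langle\nabla_aJ(\theta_t),a^{(t)}-a^\circ\big\rangle\le\frac{\|a^\circ\|^2+4n^{-3}}{2n^5}\le\frac Cn .
\]
The inner product equals $\cR_n'(f_{\theta_t})[f_{\theta_t}-f^\circ_t]$. By \eqref{init} and Step 2, replacing $f_t^\circ$ by $f^\circ$ changes it by at most $C/n$. So there is $t<T$ with $\cR_n'(f_{\theta_t})[f_{\theta_t}-f^\circ]\le Ch^\kappa$. Since $J$ decreases along the trajectory, Proposition \ref{prop:land} gives, with probability at least $1-2/n$,
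\[
c\,d_\eta(\tilde G_n,G^*_\Q)-Ch^\kappa\le J(\theta_T)-\cR_n^*\le J(\theta_t)-\cR_n^*\le Ch^\kappa .
\]
The theorem follows because $d_\eta\le1$ and $1/n\le h^\kappa$.
\end{proof}

\subsection{Proof for Closed Boundaries}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Constants may now depend on $r$. It suffices to bound the excess error on a single cube $D$. If $D$ does not meet $\Gamma$, one of the constant classifiers has excess error zero on $D$.

Otherwise take $x_0\in D\cap\Gamma$ and an index $j$ that maximizes $|\partial_jg(x_0)|$. For $r\le r_0$ we have $D_j\subseteq\Omega$, and on a neighbourhood of $D_j$ we have $|\partial_jg|\ge c$ and $|\partial_ig|\le2|\partial_jg|$ for all $i$. By the implicit function theorem, $\Gamma\cap D_j$ is the graph of a function of the other coordinates with $\mathcal C^\beta$-norm at most $C$. This graph stays within $2dr$ of the centre of $D_j$ in direction $j$. On $D_j$, the value $|g|$ is comparable to the distance to the graph in that direction.

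For the right sign $\iota$, the rescaled conditional distribution on $D_j$ therefore belongs to $\fQ_1(\kappa,\beta,d-1)$, with other constants $B$ and $M$. With probability at least $1-e^{-cn}$, the box contains at least $cn$ observations of the first half. One of the pairs $(h,\ell)$ then satisfies \eqref{scales} for this number of observations. Let $\mathcal E(G):=d_\eta(G\cap D,G^*_\Q\cap D)$. Theorem \ref{thm:noise} shows that the minimum of $\mathcal E$ over the candidates has expectation at most $Ch_n^\kappa$.

Now condition on the first half. By \eqref{tsy}, the difference between the losses of $G$ and $G_\Q^*$ on $D$ has variance at most $C\mathcal E(G)^{1/\kappa}$. There are at most $C\log^2n$ candidates. By Bernstein's inequality, with probability at least $1-1/n$, the empirical excess error of each candidate differs from $\mathcal E(G)$ by at most
\[
\tfrac12\mathcal E(G)+C\big(n^{-1}\log n\big)^{\kappa/(2\kappa-1)}\le\tfrac12\mathcal E(G)+Ch_n^\kappa .
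\]
The selected candidate then has excess error at most $3\min_G\mathcal E(G)+Ch_n^\kappa$ on $D$.
\end{proof}

\section{Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Let $h:=n^{-1/(2\kappa-1+\rho)}$ and $\ell:=h^{1/\beta}$. For $\fQ_1$ put $g_0(u,v):=\frac12-v$ and $\chi:=1$. For $\fQ_0$ and $\fQ_2$, fix a smooth function $g_0$ with the following properties: $|g_0|\le1$, it is constant outside a compact set, it equals $\frac12-v$ on $[\frac13,\frac23]^d$, and its zero set is a compact subset of $(0,1)^d$ on which $\nabla g_0\neq0$. In this case let $\chi:\R\to[0,1]$ be smooth, supported in $(\frac13,\frac23)$ and equal to one near $\frac12$.

Take at least $c\ell^{-k}$ disjoint cubes $D_j\subseteq[\frac13,\frac23]^k$ of side $\ell$. On each, choose a bump $\phi_j$ of height $ch$ by rescaling a fixed smooth non-negative function. For a binary vector $\omega$ set
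\[
g_\omega(u,v):=g_0(u,v)+\chi(v)\sum_j\omega_j\phi_j(u_1,\dots,u_k).
\]
Let $X$ be uniform on $\Omega$. For $\fQ_0$ let $\eta_\omega:=\sign g_\omega$. For the other classes let $\eta_\omega:=\frac12\sign(g_\omega)|g_\omega|^{\kappa-1}$ on the slabs $\{(u_1,\dots,u_k)\in D_j,\ |v-\frac12|\le2h\}$, and $\eta_\omega:=\frac12\sign(g_0)|g_0|^{\kappa-1}$ elsewhere. Outside the slabs, $|g_\omega-g_0|\le|g_0|/2$. So all these distributions belong to $\fQ$.

Changing one entry of $\omega$ changes the Bayes rule on a set of volume at least $ch\ell^k$, and it changes $\eta_\omega$ on one slab only. The squared Hellinger distance between the two distributions is at most $Ch^{2\kappa-1}\ell^k=C/n$. The Hellinger affinity of their $n$-fold products is thus at least $c$. Assouad's lemma \cite[Section 2.7]{TsyBook} gives $\sup_\Q\E[d_\Delta(G_n,G^*_\Q)]\ge ch$. The claim follows from \eqref{tsy} and Jensen's inequality.
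\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The upper bounds are contained in Proposition \ref{prop:svm} and Theorem \ref{thm:deep}. By Lemma \ref{lem:couple}, the lower bound for the network follows from the one for $\hat f_n$. Let
\[
s:=\beta_0+\tfrac12>\tfrac32,\qquad\ell:=n^{-1/(\beta_0+d-1)},\qquad h:=\ell^{\beta_0}=n^{-\frac{d-1+\xi}{3d-3+\xi}} .
\]
Then $nh\ell^{d-1}=1$ and $h/\ell\to0$. The idea is that $\hat f_n$ has slope at most of order $1/h$ near most of $\Gamma$. A sample point much closer to $\Gamma$ than $h$ therefore forces $\hat f_n$ to keep its sign across the boundary.

\emph{Step 1: local polynomial approximation.} Near the given point, $g$ and $d-1$ of the coordinates form a smooth chart. So there is a smooth diffeomorphism $\Psi$ from a neighbourhood of $[-1,1]^d$ into $\Omega$ with $\sign g(\Psi(u,v))=\sign v$, on whose image the density is bounded from below. Put $F:=\hat f_n\circ\Psi$. By Lemma \ref{lem:norm}, with probability at least $3/4$,
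\begin{equation}\label{Fnorm}
\|F\|_{H^s([-1,1]^d)}\le C/h .
\end{equation}
Choose at least $\ell^{1-d}$ cubes $D=D'\times[-\ell/2,\ell/2]$ of side $\ell$ in $[-1,1]^d$ with disjoint interiors, and let $e_D:=\ell^{\xi/2}|F|_{H^s(D)}$. The Bramble--Hilbert lemma (see \cite{DS} for fractional orders), the Sobolev embedding and scaling provide polynomials $P_D$ of degree less than $s$ such that $r_D:=F-P_D$ satisfies, for $x,x'\in D$,
\begin{gather*}
|r_D(x)|\le Ce_D,\qquad|r_D(x)-r_D(x')|\le Ce_D\big(\|x-x'\|/\ell\big)^{\xi/2},\\
\|\nabla r_D\|_{L^2(D)}\le C\ell^{s-1}|F|_{H^s(D)} .
\end{gather*}
Let $w_D:=h\sup_D|\partial_vP_D|$. Since $s-1>\frac12$, the trace theorem gives $\int_{|v|\le\ell/2}|\partial_vF|^2\le C\ell\|F\|_{H^s}^2$. Using \eqref{Fnorm} and the equivalence of norms on polynomials, we obtain
\[
\sum_De_D^2\le C\ell^\xi h^{-2}=C\ell^{1-d},\qquad
\sum_Dw_D^2\le Ch^2\ell^{-d}(\ell+\ell^{2s-2})\|F\|^2_{H^s}\le C\ell^{1-d}.
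\]

\emph{Step 2: good cubes.} Let $\epsilon\in(0,1)$. Call $D$ good if $e_D+w_D\le\epsilon^{-3/4}$ and the slab $D'\times[-\epsilon h,\epsilon h]$ contains a point $\Psi^{-1}(X_i)$. On the event \eqref{Fnorm}, at most $C\epsilon^{3/2}\ell^{1-d}$ cubes violate the first condition. Each slab has probability mass at least $c\epsilon/n$, so it is occupied with probability at least $c\epsilon$. These events are pairwise negatively correlated. By Chebyshev's inequality, at least $c\epsilon\ell^{1-d}$ slabs are occupied with probability tending to one. The constants so far do not depend on $\epsilon$. Fix $\epsilon\le16^{-4}$ small enough. Then, with probability at least $\frac12$, there are at least $c\epsilon\ell^{1-d}$ good cubes.

\emph{Step 3: the error on a good cube.} On the slab of a good cube, for large $n$,
\[
|F(u,v)-F(u,0)|\le\epsilon w_D+Ce_D(h/\ell)^{\xi/2}\le\tfrac18 .
\]
At the sample point in the slab we have $|F|\ge1$. Hence $a:=\max_{D'}|F(\cdot,0)|\ge\frac78$. The polynomial $P_D(\cdot,0)$ is bounded by $a+Ce_D$ on $D'$. By Markov's inequality for polynomials,
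\[
|F(u,0)-F(u',0)|\le C(a+e_D)\big(\|u-u'\|/\ell\big)^{\xi/2}\qquad\text{for }u,u'\in D'.
\]
So there is a subcube $D''\subseteq D'$ of side $c_\epsilon\ell$ on which $F(\cdot,0)$ has constant sign and absolute value at least $a/2$. On $D''\times[-\epsilon h,\epsilon h]$, the function $F$ then has constant sign and $|F|\ge\frac7{16}-\frac18>\frac14$. The label changes sign at $v=0$, so $Y\hat f_n(X)\le-\frac14$ on one half of this box. Summing over the good cubes gives
\[
\PP\big(Y\hat f_n(X)\le-\tfrac14\big)\ge c\,\epsilon\ell^{1-d}\cdot(c_\epsilon\ell)^{d-1}\epsilon h\ge c'h .\qedhere
\]
\end{proof}

\end{document}
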